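\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\BN}{\operatorname{BN}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Brill--Noether loci via Hilbert--Burch matrices]{Brill--Noether loci in Hilbert schemes of points via Hilbert--Burch matrices}
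\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Brill--Noether theorem of Bayer, Chen and Jiang for Hilbert schemes of points on a smooth surface, in every characteristic. Suppose that an ideal needs more than $r$ generators at a point $p$. Adding a multiple of one explicit matrix to its Hilbert--Burch matrix deforms it to an ideal that equals $\fom_p^r$ near $p$. Irreducibility, the dimension formula and the criterion for non-emptiness all follow from this one deformation.
\end{abstract}

\maketitle

\section{Introduction}

Brill--Noether loci often contain an obvious family of the expected dimension, and the difficulty is to show that its closure is the whole locus. For ideals of points on a surface, the obvious way to require $r+1$ generators at a point $p$ is to agree near $p$ with the power $\fom_p^r$ of the maximal ideal.

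\begin{question}\label{question}
Given an ideal that needs at least $r+1$ generators at $p$, can one write down a deformation of it that equals $\fom_p^r$ near $p$?
\end{question}

We do so in this note. Fix a smooth, geometrically irreducible\footnote{This is how ``irreducible'' must be read in \cite{BCJ}, whose proofs begin by passing to $\overline{\kk}$: otherwise $\BN_{0,1}=S\times S$ is reducible. The hypothesis is needed only for the irreducibility assertion.} surface $S$ over a field $\kk$. Write $Z_n\subset \Hilb_n(S)\times S$ for the universal subscheme of length $n$, and $\sI$ for its ideal sheaf. The \emph{Brill--Noether locus} $\BN_{r,n}$ is the closed subscheme defined by the $r$th Fitting ideal of $\sI$. As $Z_n$ is flat over $\Hilb_n(S)$, its underlying set is
\[
\BN_{r,n}=\{(I,p)\mid \dim_{\kappa(p)} I\otimes\kappa(p)\ge r+1\}\subset \Hilb_n(S)\times S .
\]
Our answer to Question~\ref{question} gives a direct proof of the following result.

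\begin{theorem}[{Bayer--Chen--Jiang \cite[Theorem 1.2]{BCJ}}]\label{thm:main}
Let $n\ge1$ and $r\ge0$, and put $\rho_{r,n}=2n+2-r(r+1)$. If $\rho_{r,n}<2$, then $\BN_{r,n}$ is empty. If $\rho_{r,n}\ge2$, then it is non-empty, irreducible and Cohen--Macaulay of dimension $\rho_{r,n}$, that is, of codimension $r(r+1)$ in $\Hilb_n(S)\times S$.
\end{theorem}

\begin{remark}
In \cite[Remark 1.3]{BCJ}, the density of the pairs $(\fom_p^rJ,p)$ with $p\notin V(J)$ is deduced from the theorem. We argue in the opposite direction.
\end{remark}

\subsection{Previous results}
Weaker bounds on the codimension are due to Ellingsrud and Str{\o}mme \cite{ES} and to Ryan and Taylor \cite{RT}. The criterion for non-emptiness goes back to Haiman \cite[Proposition 3.5.3]{Hai} and Song \cite[Theorem 1.2]{Song}.

There are two proofs of Theorem~\ref{thm:main} in \cite{BCJ}. One counts dimensions in Iarrobino's charts \cite{Ia} of the Hilbert--Samuel strata, and excludes small positive characteristics. The other, the shortest that we know of in the literature, is an induction on $n$. It relates $\BN_{r-1,n-r}$ to $\BN_{r,n}$ through a nested Hilbert scheme, analyses the two projections using Grassmannians and Serre duality, and bounds the dimension over each stratum. Such correspondences also appear in the work of Nakajima and Yoshioka \cite{NY}. Recently, Cavey, Gorsky, Oblomkov and Turner \cite{CGOT} studied the closure of the locus of ideals $\fom_p^rJ$ in the plane; they identify it with a Brill--Noether locus by quoting \cite{BCJ}.

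Deforming a subscheme of codimension two by perturbing its Hilbert--Burch matrix is a classical technique; see Ellingsrud \cite{El} and Schaps \cite{Sch}, and \cite{BG} for explicit deformations of points in the plane. It also underlies Iarrobino's charts. The closest argument to ours that we know is its use in proving smoothability, as in \cite[Theorem 2.4]{Zh}, where the perturbation moves the whole subscheme off $p$. Our contribution is a perturbation that leaves exactly $V(\fom_p^r)$ behind.

\subsection{Proof}
Section~\ref{sec:proof} contains the whole proof, and its key step is Lemma~\ref{lem:key}. It uses no induction, stratification or nested Hilbert scheme. It rests on three classical theorems, recalled in Section~\ref{sec:tools}, all of which are also used by both proofs in \cite{BCJ}. The last step, from the expected codimension to the Cohen--Macaulay property, is the standard one and is the same as there.

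Section~\ref{sec:structure} is a complement. It shows that $\BN_{r,n}$ is reduced, so that the theorem also holds if the locus is given its reduced structure.

\section{Brill--Noether loci via deformations of matrices}\label{sec:proof}

Fitting ideals commute with base change, and the assertions of Theorem~\ref{thm:main} descend from $\overline{\kk}$ to $\kk$. We therefore take $\kk$ to be algebraically closed.

\subsection{Three classical theorems}\label{sec:tools}
For a $(d+1)\times d$ matrix $M$, let $D_s(M)$ be the ideal generated by its $s\times s$ minors. Let $\Delta(M)$ be the row vector of its signed maximal minors, so that $\Delta(M)M=0$. Below, $O$ is a regular local ring.

\begin{itemize}
\item[(F)] \emph{Fogarty} \cite{Fo}. For $m\ge 0$, the scheme $\Hilb_m(S)$ is smooth and irreducible of dimension $2m$.

\item[(HB)] \emph{Hilbert--Burch} \cite[Theorem 20.15]{Ei}, combined with the Auslander--Buchsbaum formula. Suppose that $O/\foa$ is Cohen--Macaulay of codimension two, and that $\foa$ is minimally generated by $d+1$ elements. Then there is an exact sequence
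\[
0\to O^d\xrightarrow{\ M\ }O^{d+1}\xrightarrow{\ \Delta(M)\ }\foa\to0
\]
in which the entries of $M$ lie in the maximal ideal. We call $M$ a \emph{Hilbert--Burch matrix} of $\foa$.

\item[(HE)] \emph{Eagon--Northcott and Hochster--Eagon}; see \cite{HE} and \cite[Exercise 10.9, Theorem 18.18]{Ei}. Let $M$ be a $(d+1)\times d$ matrix over $O$, and let $1\le r\le d$. If $D_{d+1-r}(M)$ is a proper ideal of height at least $r(r+1)$, then its height is exactly $r(r+1)$, and $O/D_{d+1-r}(M)$ is Cohen--Macaulay.
\end{itemize}

\subsection{Local deformations}\label{sec:local}
Let $(I,p)$ be a closed point of $Z_n$. Write
\[
A=\widehat{\sO}_{S,p}=\kk[[x,y]],\qquad \fom=(x,y)A,\qquad R=A[[t]],\qquad T=\Spec\kk[[t]],
\]
and let $M$ be a Hilbert--Burch matrix of $IA$, of size $(d+1)\times d$. Let $Z'$ be the part of $V(I)$ supported away from $p$. We first prove the well-known fact that every perturbation of $M$ deforms $I$.

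\begin{lemma}\label{lem:flat}
Let $N$ be any $(d+1)\times d$ matrix over $A$, and put $B=R/D_d(M+tN)$. Then
\[
\Spec B\ \sqcup\ (T\times Z')\longrightarrow T\times S
\]
is a closed immersion, and its source is finite and flat over $T$ with special fibre $V(I)$. It therefore defines a morphism $\gamma_N\colon T\to\Hilb_n(S)$ with $\gamma_N(0)=I$.
\end{lemma}

\begin{proof}
The ring $B/tB=A/IA$ is non-zero and of finite length, so $\dim B\le1$. By (HE) with $r=1$, the ring $B$ is Cohen--Macaulay of dimension one, and so the parameter $t$ is a non-zero-divisor. Thus $B$ is flat over $\kk[[t]]$. It is finite over $\kk[[t]]$ because it is $t$-adically complete and $\dim_\kk B/tB<\infty$. The displayed morphism is then finite, and over $t=0$ it is the inclusion of $V(I)$. By Nakayama's Lemma it is a closed immersion.
\end{proof}

Now let $1\le r\le d$. We perturb $M$ by a Hilbert--Burch matrix $N_r$ of $\fom^r$, enlarged by an identity block to the size of $M$:
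\begin{equation}\label{eq:N}
N=\begin{pmatrix}\mathbf 1_{d-r}&0\\0&N_r\end{pmatrix},
\qquad
N_r=\begin{pmatrix}y&&\\x&\ddots&\\&\ddots&y\\&&x\end{pmatrix}
\quad\text{of size }(r+1)\times r .
\end{equation}

\begin{lemma}\label{lem:key}
Let $N$ be as in \eqref{eq:N}, and let $\fop$ be the prime ideal $(x,y)R$. Then
\[
D_d(M+tN)\,R_\fop=\fop^rR_\fop .
\]
\end{lemma}

\begin{proof}
The last $r$ columns of $M+tN$ have entries in $\fop$, so every maximal minor lies in $\fop^r$.

For the reverse inclusion, let $f_0,\dots,f_r$ be the minors obtained by deleting one of the last $r+1$ rows. Each $f_i\in A[t]$ has degree $d$ in $t$, and its leading coefficient is the corresponding minor $x^{r-i}y^i$ of $N$. Hence
\[
f_i\equiv\sum_{j=0}^r c_{ij}(t)\,x^{r-j}y^j \pmod{\fop^{r+1}},
\]
where the matrix $(c_{ij})$ over $\kk[t]$ is $t^d\,\mathbf 1_{r+1}$ plus terms of lower degree. Its determinant is a monic polynomial in $t$, hence a unit in $R_\fop$. By Nakayama's Lemma, $f_0,\dots,f_r$ generate $\fop^rR_\fop$.
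\end{proof}

\begin{example}
Take $I=(x^3,xy,y^2)$ and $r=d=2$. Then
\[
M=\begin{pmatrix}y&0\\x^2&y\\0&x\end{pmatrix},\qquad
M+tN=\begin{pmatrix}(1+t)y&0\\x(x+t)&(1+t)y\\0&(1+t)x\end{pmatrix}.
\]
The deformed ideal is $(x^2(x+t),xy,y^2)$. After inverting $t$, it becomes $(x,y)^2\cap(x+t,y)$.
\end{example}

\subsection{Global Brill--Noether theory}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $r=0$ is (F), so let $r\ge1$. Put $m=n-\binom{r+1}2$, so that $\rho_{r,n}=2m+2$. Let
\[
W=\{(J,p)\mid p\notin V(J)\}\subset\Hilb_m(S)\times S ,
\]
with $W=\emptyset$ if $m<0$. If $m\ge0$, then $W$ is open and non-empty, so by (F) it is irreducible of dimension $\rho_{r,n}$. Since $S$ is smooth, the subschemes $V(\fom_p^r)$ form a flat family of length $\binom{r+1}2$ over $S$. Taking disjoint unions gives an injective morphism
\[
\varphi\colon W\to\Hilb_n(S)\times S,\qquad (J,p)\mapsto(\fom_p^rJ,\,p).
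\]
We claim that, as sets,
\begin{equation}\label{eq:closure}
\BN_{r,n}=\overline{\varphi(W)} .
\end{equation}

The inclusion $\supset$ holds because $\fom_p^r$ needs $r+1$ generators at $p$ and $\BN_{r,n}$ is closed. Conversely, let $(I,p)$ be a closed point of $\BN_{r,n}$. In the notation of Section~\ref{sec:local} we have $d\ge r$, so we can apply Lemma~\ref{lem:flat} to the matrix \eqref{eq:N}. The generic fibre of the resulting family is a subscheme of length $n$ of $S_K$, where $K=\kk((t))$. By Lemma~\ref{lem:key}, its local ring at $p$ is
\[
B_\fop=R_\fop/\fop^rR_\fop=(A/\fom^r)\otimes_\kk K .
\]
Its ideal is therefore $\fom_p^rJ$, where $J\subset\sO_{S_K}$ has colength $m$ and $p\notin V(J)$. In particular, $m\ge0$. The morphism $(\gamma_N,p)\colon T\to\Hilb_n(S)\times S$ thus sends the generic point into $\varphi(W)$ and the closed point to $(I,p)$. This proves \eqref{eq:closure}.

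By \eqref{eq:closure}, the locus $\BN_{r,n}$ is non-empty exactly when $m\ge0$, that is, when $\rho_{r,n}\ge2$. In that case it is irreducible of dimension $\rho_{r,n}$.

Finally, let $O$ be the local ring of $\Hilb_n(S)\times S$ at a closed point of $\BN_{r,n}$; it is regular by (F). The scheme $Z_n$ is Cohen--Macaulay of codimension two, being finite and flat over $\Hilb_n(S)$. So $\sI O$ has a Hilbert--Burch matrix $\MM$, of size $(d+1)\times d$ with $d\ge r$, and its $r$th Fitting ideal is $D_{d+1-r}(\MM)$. We have just shown that this ideal has height $r(r+1)$. By (HE), $\BN_{r,n}$ is Cohen--Macaulay.
\end{proof}

\begin{remark}
The proof of \eqref{eq:closure} does not use (F), and it even recovers the irreducibility in (F). Indeed, for $r=1$ it shows that $Z_n=\BN_{1,n}$ is irreducible if $\Hilb_{n-1}(S)$ is, and $Z_n$ surjects onto $\Hilb_n(S)$.
\end{remark}

\section{Local structure of Brill--Noether loci}\label{sec:structure}

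This section is not needed for the proof above. We keep $\kk$ algebraically closed, and apply Lemma~\ref{lem:flat} to constant matrices $N$.

Let $z=(I,p)$ be a closed point of $Z_n$, and let $\MM$ be a Hilbert--Burch matrix of $\sI_z$. Its entries are regular on a neighbourhood $U$ of $z$ in $\Hilb_n(S)\times S$. They define a morphism $\mu\colon U\to\Mat_{(d+1)\times d}$ to the affine space of matrices, with $\mu(z)=0$.

\begin{proposition}\label{prop:smooth}
The morphism $\mu$ is smooth at $z$.
\end{proposition}

\begin{proof}
As $U$ is smooth, it suffices to show that every $N\in\Mat_{(d+1)\times d}(\kk)$ is in the image of the differential of $\mu$ at $z$. Since $Z_n$ is flat over $\Hilb_n(S)$, the resolution given by $\MM$ stays exact under base change on $\Hilb_n(S)$. In particular, $\MM$ restricts to a Hilbert--Burch matrix $M$ of $IA$. Put $L=M+tN$, and let $\gamma_N$ be as in Lemma~\ref{lem:flat}. For the same reason, the pullback $L'$ of $\MM$ along
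\[
\Spec R\longrightarrow T\times S\xrightarrow{\ \gamma_N\times\mathrm{id}\ }\Hilb_n(S)\times S
\]
is a Hilbert--Burch matrix of $\foa=D_d(L)$. Both $L$ and $L'$ reduce to $M$ modulo $t$.

The entries of $\Delta(L)-\Delta(L')$ lie in $\foa\cap tR$, which equals $t\foa$ because $R/\foa$ is flat over $\kk[[t]]$. Hence $\Delta(L)=\Delta(L')P$ for a square matrix $P\equiv\mathbf 1\pmod t$. Then $\Delta(L')PL=0$, so $PL=L'Q$ for a square matrix $Q$. As $M$ is injective, reducing modulo $t$ gives $Q\equiv\mathbf 1\pmod t$. Setting $x=y=0$ in $L'=PLQ^{-1}$, we obtain
\[
\mu(\gamma_N(t),p)\equiv tN\pmod{t^2}. \qedhere
\]
\end{proof}

\begin{corollary}
For $r\ge1$, the scheme $\BN_{r,n}$ is reduced and normal, and its singular locus is $\BN_{r+1,n}$.
\end{corollary}

\begin{proof}
Near a closed point $z\in\BN_{r,n}$, this scheme is the preimage under $\mu$ of the scheme defined by the minors of size $d+1-r$ of a generic matrix. The latter is a normal variety, singular exactly where the rank is less than $d-r$; see \cite{HE,BV}. These properties are preserved by smooth pullback.
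\end{proof}

\begin{remark}
Nakajima and Yoshioka \cite[Section 3]{NY} prove normality of Brill--Noether loci in their setting by means of resolutions. For the singularities of $Z_n=\BN_{1,n}$ see \cite{Song}, and for a related transversality argument see \cite[Section 4]{RT}.
\end{remark}

\end{document}
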